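\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{The best matched reference for the gravitational Hamiltonian boundary term:\\ existence, positivity and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi-local energy given by the Hamiltonian boundary term of general relativity depends on a reference. Chen, Liu, Nester and Sun proposed to fix it by four dimensional isometric matching and by making the energy critical, and they expected a unique outcome. The critical values are now known to be Wang--Yau energies. We obtain non-perturbative results on this prescription. For axisymmetric boundary data enclosing a region with the dominant energy condition, every axisymmetric reference has non-negative Wang--Yau energy; no admissibility condition is needed. If the boundary has positive curvature and the region has no parallel spinor, a smooth best matched reference exists. For data which are either axisymmetric or time-flat, at most one convex best matched reference has positive energy density, with no symmetry assumed of the reference. Without the density condition uniqueness fails: a round sphere in a static vacuum spacetime can have three best matched references, and a Wang--Yau mass smaller than its Brown--York mass.
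\end{abstract}

\maketitle

The aim of this work is to decide when the best matched reference for the Hamiltonian boundary term exists, whether its energy is positive, and whether it is unique. We begin with the origin of the problem and with what is known about it.

Gravitational energy has no local density; what can be defined is the energy associated with a closed 2-surface $S$~\cite{Sza}. In the covariant Hamiltonian formalism of Chen, Nester and Tung~\cite{CNT} it is the integral of a boundary term which compares the physical geometry with a flat \emph{reference}. Chen, Liu, Nester and Sun~\cite{CLNS} proposed that the Minkowski coordinates $y^i$ of the reference should reproduce all ten components of the metric on $S$. With $G=c=1$ and $N=\partial/\partial y^0$ the energy is then
\begin{equation}
E=\frac1{16\pi}\oint_S(\Gamma^\alpha{}_\beta-\bar\Gamma^\alpha{}_\beta)\wedge i_N\eta_\alpha{}^\beta ,\label{CNT}
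\end{equation}
where $\Gamma$ is the connection one-form, $\eta^{\alpha\beta}$ is the dual of the basis 2-form, and a bar marks a reference value. Two functions on $S$ remain free, and a reference is \emph{best matched} if it makes $E$ critical. These authors expected a unique solution in general, and they found sensible solutions in examples, including the Kerr metric~\cite{SCLN}.

To discuss this we need (\ref{CNT}) in terms of surface geometry. Let $S$ be a smooth spacelike sphere with metric $q$, gradient $\nabla$ and Laplacian $\Delta$. A normal frame, with $e_0$ future timelike and $e_1$ outward, defines the expansions $p=\dv_Se_0$ and $k=\dv_Se_1$, and the one-form $\alpha=\Gamma^0{}_1|_S$. We always take $S$ to be \emph{untrapped}, $k>|p|$. There is then one frame with $p=0$; in it we write $k=H$ and $\alpha=\omega$. The frame boosted from it by an angle $\theta$ has
\begin{equation}
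k=H\cosh\theta,\quad p=H\sinh\theta,\quad \alpha=\omega+d\theta .\label{boost}
\end{equation}
We call $(q,H,\omega)$ the \emph{data}, and decompose $\omega=dw+{*}d\chi$. The data are \emph{time-flat}~\cite{BJ} if $w$ is constant, as happens for every surface in a time-symmetric slice.

A matching reference consists of an isometric embedding of $S$ into Minkowski space and an identification of the normal planes. Put $\tau=y^0|_S$ and $n=(1+|\nabla\tau|^2)^{1/2}$. Then $N=ne_0-\nabla\tau$ in exactly one of the frames (\ref{boost}), and $\tau,\theta$ serve as the two free functions. Liu and Yu~\cite{LY} showed that (\ref{CNT}) becomes
\begin{equation}
8\pi E=M-\oint[\,nH\cosh\theta+(\omega+d\theta)(\nabla\tau)\,].\label{Etheta}
\end{equation}
Here $M=\oint[n\bar k+\bar\alpha(\nabla\tau)]$ equals the total mean curvature of the projection of the reference surface into $y^0=0$~\cite{WY}. We call the reference \emph{convex} if that projection has positive curvature.

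The only critical point of (\ref{Etheta}) in $\theta$ is its maximum. The value there is the Wang--Yau energy~\cite{WY},
\begin{gather}
8\pi E(\tau)=M+\oint[\,\Lambda(nH,\Delta\tau)-\omega(\nabla\tau)\,],\label{E}\\
\Lambda(a,b):=\max_\theta\,(b\theta-a\cosh\theta).\nonumber
\end{gather}
Along any family of references its first variation is $8\pi\,\delta E=\oint j(\nabla\delta\tau)$~\cite{WY}, where
\begin{equation}
j=\rho\,d\tau+\bar\alpha-\alpha,\qquad \rho=(\bar k-k)/n .
\end{equation}
Accordingly, by a best matched reference we mean a smooth solution of
\begin{equation}
nH\sinh\theta=\Delta\tau,\qquad \dv j=0 .\label{crit}
\end{equation}
Its energy is $\oint\rho/8\pi$. Since $n\bar p=\Delta\tau$ as well, it has \emph{positive density}, $\rho>0$, exactly when the reference surface is untrapped with $\bar H>H$.

What is known about (\ref{crit}) is mostly local or asymptotic. Solutions have been found for time-flat data of positive curvature, where $\tau=0$ works, for perturbations of suitable such data~\cite{MTX}, and in the large sphere, small sphere and near horizon limits~\cite{limits}. Positivity of $E(\tau)$ is proved for \emph{admissible} $\tau$, which requires the positivity of a generalized mean curvature computed from a solution of Jang's equation in the interior. Zhao, Andersson and Yau~\cite{ZAY} asked whether this condition can be removed; it is retained in the recent theorem of Chow~\cite{Chow}.

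The closest earlier work is that of Chen, Wang and Yau~\cite{CWY}. They showed that a convex solution of positive density is a local minimum. When that solution is $\tau=0$ and $q$ is axisymmetric, they showed that it minimizes among convex axisymmetric references. Miao and Tam~\cite{MT} asked whether, for time-symmetric regions of non-negative scalar curvature, the Brown--York value $E(0)$ is always the Wang--Yau mass, or at least a local minimum. They found unstable boundary data, but no region bounded by such data.

We can now state our results. Let $S$ bound a compact, connected, oriented spacelike hypersurface $\Sigma$ on which the dominant energy condition holds~\cite{horizons}. For axisymmetric data we write $q=ds^2+r(s)^2d\varphi^2$, $0\le s\le l$; the region $\Sigma$ need not be symmetric. An \emph{axisymmetric reference} is one of the form
\begin{equation}
y^i=(\tau(s),r\cos\varphi,r\sin\varphi,z(s)),\quad z'=\sqrt{n^2-r'^2}.\label{axi}
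\end{equation}
It need not be convex. References related by a Minkowski isometry preserving $N$ are identified.

(i) \emph{If the data are axisymmetric, then $E(\tau)\ge0$ for every axisymmetric reference. Equality is possible only if the spacetime connection is flat along $\Sigma$.}

(ii) \emph{If in addition $q$ has positive curvature and $\Sigma$ carries no nonzero parallel spinor, then the minimum of $E(\tau)$ over axisymmetric references is attained, by a smooth best matched reference}~\cite{exception}.

(iii) \emph{If the data are either time-flat or axisymmetric, there is at most one convex best matched reference of positive density. In the first case it has constant $\tau$. In the second it is axisymmetric, and is the only minimizer among axisymmetric references.}

(iv) \emph{There are balls in a time-symmetric slice of a static vacuum spacetime, with round boundary and $H>0$, which have at least three best matched references and for which $E(0)$ is not a local minimum. Uniqueness also fails among convex references.}

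The main tool is a bound on an operator built from the data. We use two-component spinors on $\Sigma$, with Hermitian Pauli matrices $\sigma(X)$ and $\sigma_i=\sigma(e_i)$. If $e_0$ is the normal of $\Sigma$ and ${\cal K}X$ is its derivative along $X$, the spacetime connection is ${\cal D}_X=\nabla^\Sigma_X+\frac12\sigma({\cal K}X)$; ``parallel'' means ${\cal D}\psi=0$. A spinor determines the null vector $L=|\psi|^2e_0+\langle\psi,\sigma_i\psi\rangle e_i$. The Witten--Nester identity~\cite{WN}, with $T$ the energy-momentum tensor, reads
\begin{equation}
\int_\Sigma\bigl[|{\cal D}\psi|^2-|\sigma^i{\cal D}_i\psi|^2+4\pi T(e_0,L)\bigr]=\oint\langle\psi,{\cal W}\psi\rangle .\label{witten}
\end{equation}
With $B$ ranging over directions tangent to $S$,
\begin{equation}
{\cal W}=-\sigma_1\sigma^B{\cal D}_B=D-\tfrac12(k+p\sigma_1)+\tfrac12\sigma(\alpha).
\end{equation}
Here $D=-\sigma_1\sigma^B\nabla_B$ is the intrinsic Dirac operator of $S$. It is self-adjoint, it is invertible for every metric on a sphere, and it exchanges the components $\psi_\pm$ defined by $\sigma_1=\pm1$. Charge conjugation ${\cal J}$ is antiunitary and anticommutes with every $\sigma(X)$. Hence it commutes with $D$ and also exchanges $\psi_\pm$.

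One can solve $\sigma^i{\cal D}_i\psi=0$ with $\psi_-$ prescribed on $S$. This is the elliptic boundary problem of~\cite{GHHP}. If $\psi_-=0$, the right side of (\ref{witten}) is $-\frac12\oint(k+p)|\psi_+|^2$, so a solution is parallel, vanishes on $S$, and is zero. The adjoint problem is carried into this one by ${\cal J}$, so there is no cokernel either.

The form $\alpha$ can be removed completely from the boundary integral. Substituting $e^{\theta\sigma_1/2}\psi$ for $\psi$ boosts the frame by $\theta$. Substituting $e^{if}\psi$, with $f$ real, adds $2{*}df$ to $\alpha$, because $-i\sigma_1\sigma(df)=\sigma({*}df)$. Neither substitution changes the spacetime vector $L$. So we may take
\begin{equation}
{\cal W}=D-\tfrac12He^{-w\sigma_1}.\label{W}
\end{equation}
Define compact operators from $+$ spinors to $-$ spinors by
\begin{equation}
A_t=\tfrac12H^{1/2}e^{tw/2}D^{-1}H^{1/2}e^{-tw/2},\qquad A=A_1 .
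\end{equation}
Put $\xi=2H^{-1/2}e^{w/2}D\psi_-$. Maximizing pointwise over $\psi_+$ gives
\[
\oint\langle\psi,{\cal W}\psi\rangle\le\tfrac12\bigl(\|\xi\|^2-\|A\xi\|^2\bigr)
\]
in $L^2$ norms, with equality only if $D\psi_-=\frac12He^{-w}\psi_+$. For the Witten solution the left side is non-negative, and $\xi$ is arbitrary. Therefore~\cite{relatives}
\begin{equation}
\|A\|\le1 .\label{norm}
\end{equation}
Equality holds exactly when $A^*A\xi=\xi$ has a nonzero solution, that is, when ${\cal W}$ has a zero mode. Given a zero mode, the Witten solution with the same $\psi_-$ saturates both inequalities, so it is parallel and has the same $\psi_+$. Thus \emph{the zero modes of ${\cal W}$ are precisely the boundary values of parallel spinors}.

We first apply this to time-flat data, with no symmetry. We need to know that an untrapped convex reference surface bounds a spacelike region. Suppose that two distinct points of it were causally related. With $\mathbf y$ the spatial position, the function
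\[
\tau(x')-\tau(x)-|\mathbf y(x')-\mathbf y(x)|
\]
would then have a maximum with $x\ne x'$. Let $\mathbf e$ be the direction of the chord from $x$ to $x'$, and let $f=\tau-\mathbf e\cdot\mathbf y$. Then $df=0$ at both points, so the null vector $(1,\mathbf e)$ is normal there. The components of $\mathbf y$ orthogonal to $\mathbf e$ are local coordinates, orthonormal at both points. Displacing the two points equally in these coordinates gives $\Delta f(x')\le\Delta f(x)$. But at these points $\Delta f$ is the expansion along $(1,\mathbf e)$, which by convexity is outgoing at $x'$ and ingoing at $x$. So $\Delta f(x')>0>\Delta f(x)$, a contradiction. Hence $\tau$ has Lipschitz constant less than one as a function of $\mathbf y$. It therefore extends smoothly over the convex body with gradient less than one, and the graph is the required region.

Now take any untrapped sphere bounding a spacelike region in Minkowski space, and form $A_t$ from its data $(q,\bar H,\bar\omega)$. The family is holomorphic in $t$, and its norm depends only on ${\rm Re}\,t$. Since ${\cal J}$ carries $A_t^*$ into $A_{-t}$ for real $t$, (\ref{norm}) gives $\|A_{\pm1}\|\le1$. The three lines theorem, used as in~\cite{Stein}, then gives $\|A_t\|\le1$ for $-1\le t\le1$.

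A constant spinor is a zero mode. Its weighted components $\xi_\pm=\bar H^{1/2}e^{\mp\bar w/2}\psi_\pm$ satisfy $A\xi_+=\xi_-$ and $A^*\xi_-=\xi_+$. So ${\rm Re}\oint\langle\xi_-,A_t\xi_+\rangle$ has its maximum over $[-1,1]$ at $t=1$, and differentiating there gives
\[
\oint\bar w\,(|\xi_-|^2-|\xi_+|^2)\ge0 .
\]
Since $L$ is constant, $|\xi_+|^2-|\xi_-|^2=\bar pL^0+\bar kL^1=-\dv L^\top$, where $L^\top$ is the tangential part. Add the inequalities for two spinors whose null vectors sum to $N$. As $N^\top=-\nabla\tau$, we obtain
\begin{equation}
\oint\bar\omega(\nabla\tau)=-\oint\bar w\,\Delta\tau\ge0 .\label{reilly}
\end{equation}
To second order in $\tau$ this is the inequality that Miao, Tam and Xie~\cite{MTX} derived from Reilly's formula; here there is no restriction on the size of $\tau$.

Let the physical data be time-flat, and consider a convex best matched reference of positive density. Write $\bar\alpha=\bar\omega+d\bar\theta$, where $n\bar H\sinh\bar\theta=\Delta\tau$. Then (\ref{crit}) gives
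\[
0=\oint j(\nabla\tau)=\oint\bigl[\rho|\nabla\tau|^2+(\theta-\bar\theta)\Delta\tau+\bar\omega(\nabla\tau)\bigr].
\]
The second term is non-negative because $\bar H>H$, and the third has non-negative integral by (\ref{reilly}). So $\tau$ is constant, and the embedding is unique by the Cohn-Vossen rigidity theorem. This proves the first case of (iii).

There is also a geometric consequence. If an untrapped sphere bounding a spacelike region in Minkowski space is itself time-flat, we may set $w=0$, and ${\cal J}$ commutes with (\ref{W}). For a zero mode $\psi$, both $\psi$ and ${\cal J}\psi$ then come from constant spinors. Their null vectors add up to $2|\psi|^2e_0$, which is therefore a constant normal. Hence \emph{such a sphere lies in a spacelike hyperplane}. For these spheres this answers a question of Bray; the cases of vanishing $\omega$ and of axisymmetry were settled in~\cite{CWW}.

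We turn to axisymmetric data and put $v=\tau'$. The projection of (\ref{axi}) has principal curvatures $\cos\bar\gamma/r$ and $-\bar\gamma'/n$, where $\sin\bar\gamma=r'/n$. After an integration by parts, (\ref{E}) becomes
\begin{gather}
4E=\int_0^l\bigl[\,m+\Lambda\bigl(rnH,(rv)'\bigr)-rvw'\,\bigr]ds,\label{E1}\\
m:=n\cos\bar\gamma+r'\bar\gamma=\max_{|\gamma|\le\pi/2}(n\cos\gamma+r'\gamma).\nonumber
\end{gather}
Both $m$ and $\Lambda$ are maxima, so any trial angles $\gamma,\theta$ give a lower bound on $E$. We shall construct them from two null directions supplied by (\ref{norm})~\cite{null}.

The operator $A$ commutes with rotations. Let $1/\lambda_\pm$ be its norm on spinors proportional to $e^{\pm i\varphi/2}$, so that $\lambda_\pm\ge\lambda:=1/\|A\|\ge1$. A maximizer gives a smooth zero mode of (\ref{W}) with $H$ replaced by $\lambda_\pm H$. For $(\psi_+,\psi_-)=r^{-1/2}e^{\pm i\varphi/2}(a,b)$ the equations are
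\begin{equation}
\begin{aligned}
a'\mp a/2r&=\tfrac12\lambda_\pm He^{w}b,\\
b'\pm b/2r&=-\tfrac12\lambda_\pm He^{-w}a .
\end{aligned}\label{ab}
\end{equation}
Take the upper sign and let $P=\exp\int ds/2r$, so that $P^2\asymp s/(l-s)$; here $\asymp$ means that the ratio lies between positive constants. In this sector $D^{-1}$ acts by $f\mapsto-P^{-1}\int_0^sPf\,ds$. Its kernel has one sign, so we may choose the maximizer with $a\ge0\ge b$.

By (\ref{ab}), $a/P$ is non-increasing and $-Pb$ is non-decreasing. Smoothness gives $a,b=O(r^{1/2})$, so both functions are bounded, the first vanishes at $s=l$, and the second vanishes at $s=0$. Since $a/P$ is positive near $s=0$, we have $-Pb>0$ on $(0,l)$, and then $a/P$ is strictly decreasing and positive there. Integrating (\ref{ab}) gives $-Pb\asymp s^2$ and $a/P\asymp(l-s)^2$. The lower sign is treated in the same way after exchanging the poles.

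We can therefore define $\vartheta_\pm$ by $e^{\vartheta_\pm+w}=\mp a/b$. These angles satisfy $e^{\pm\vartheta_\pm}\asymp(l-s)/s$ and
\begin{equation}
\lambda_\pm H\cosh\vartheta_\pm\pm(\vartheta_\pm+w)'=1/r .\label{ric}
\end{equation}
Write $\vartheta_\pm=\mu\pm\delta$ and choose the trial angles
\begin{equation}
\theta=\mu+\arsinh\Bigl(\frac vn\sinh\delta\Bigr),\qquad\sin\gamma=\frac{\tanh\delta}n .
\end{equation}
Let $C=n\cos\gamma=(v^2+\sech^2\delta)^{1/2}$ and $c_\pm=(C\pm v)/2>0$. Then $n\cosh(\theta-\mu)=C\cosh\delta$, and one finds
\begin{gather*}
c_+\cosh\vartheta_++c_-\cosh\vartheta_-=n\cosh\theta,\\
C(\theta-\mu)'=v\delta'+n^{-2}v'\tanh\delta,\\
C\gamma'=\delta'\sech^2\delta-n^{-2}vv'\tanh\delta .
\end{gather*}
The last two relations give $v(\theta-\mu)'+\gamma'=C\delta'$. Adding the two equations (\ref{ric}) with the weights $c_\pm$ thus yields
\begin{equation}
\lambda nH\cosh\theta+v(\theta+w)'+\gamma'\le\frac{n\cos\gamma}r .\label{key}
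\end{equation}
Consequently the integrand of (\ref{E1}) is at least
\[
(r\gamma+rv\theta)'+(\lambda-1)\,rnH\cosh\theta .
\]
The angle $\theta$ grows at most like $\log(1/r)$, so the boundary terms vanish, and
\begin{equation}
8\pi E(\tau)\ge\bigl(\|A\|^{-1}-1\bigr)\oint nH\ge0 .\label{pos}
\end{equation}
If $E=0$, then $\lambda=1$ and (\ref{key}) is an equality, so $\lambda_+=\lambda_-=1$. There are then two independent parallel spinors, and ${\cal D}$ is flat. This proves (i).

The bound (\ref{pos}) also gives the compactness needed for existence. Under the hypotheses of (ii) we have $\|A\|<1$. We also have $|r'|<1$ between the poles, so (\ref{axi}) places no restriction on $v$. We minimize (\ref{E1}) over absolutely continuous $Y=rv$ with $Y(0)=Y(l)=0$ and $\int|v|\,ds<\infty$. The bound (\ref{pos}) holds in this class, because $\int|Y|\,ds/r<\infty$ forces $Y\log r\to0$ along a sequence approaching each pole.

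For a minimizing sequence, (\ref{pos}) bounds $\int rn\,ds$. Then (\ref{E1}) bounds the integrals of $m\ge n$ and of $\Lambda+rnH\ge0$. For every $t>0$,
\[
\Lambda(rnH,Y')\ge t|Y'|-rnH\cosh t .
\]
The choice $t=1$ bounds $\int|Y'|\,ds$, and hence bounds $rn=(r^2+Y^2)^{1/2}$ uniformly. Large $t$ then shows that the $Y'$ are uniformly integrable. So a subsequence converges uniformly, with derivatives converging weakly in $L^1$. The limit lies in our class by Fatou's lemma. The integrand is continuous, convex in $Y'$ and bounded below along the sequence, so the limit is a minimizer by Tonelli's semicontinuity theorem~\cite{BGH}.

Away from the poles the derivatives of the integrand with respect to $Y$ and $Y'$ grow at most linearly in $|Y'|$. The Euler--Lagrange equations therefore hold, and the minimizer is smooth there. With $\theta$ now the maximizing angle, they are
\[
Y'=rnH\sinh\theta,\quad(\theta+w)'=\frac vn\Bigl(\frac{z'}{nr}-H\cosh\theta\Bigr).
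\]
In terms of $u=n\sinh\theta$ and $h=(1+u^2+v^2)^{1/2}$ they read
\begin{equation}
(rv)'=rHu,\qquad u'=(\Pi-H)v-hw',\label{ode}
\end{equation}
where $\Pi=(hz'-r'uv)/(n^2r)$. This coefficient may be singular at the poles, but it is non-negative, since $h\ge|u|$, $z'\ge|v|$ and $|r'|\le1$.

That sign gives regularity. The remaining terms in $u'$ are bounded by $c(1+|u|+|v|)$, with $c$ a constant. Suppose that $u>0>v$ at some $s_1$. Since $Y(0)=0$, the first equation shows that $u$ has a last zero in $(0,s_1)$, and that $v<0$ from there to $s_1$. On that interval $u'\le c(1+u+|v|)$. Gronwall's inequality bounds $u(s_1)$ by a constant $c_0$ depending only on $c$, $l$ and $\int|v|\,ds$. The case $u<0<v$ is the same. So wherever $|u|>c_0$ we have $uv\ge0$, and there $|u|'\ge-c(1+|u|+|v|)$. Gronwall's inequality, applied toward $s=0$, now shows that $u$ is bounded near that pole.

It follows that $v$, $z'$ and $u'$ are $O(s)$. The functions $r/s$, $r'$, $H$ and $w$ are smooth in $x=s^2$, and
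\[
\frac vr=\frac x{2r^2}\int_0^1\Bigl(\frac rsHu\Bigr)(tx)\,dt
\]
is as differentiable in $x$ as $u$ is. Moreover $(1-r'^2)/r^2$ tends to the positive curvature at the pole. So $z'/r$ and $du/dx$ are smooth functions of $(x,u,v/r)$, and by induction $u$ and $v/r$ are smooth in $x$. The other pole is treated likewise. Hence $\tau$, $\theta$ and $z$ are smooth on $S$, and (\ref{axi}) is an embedding because $z'>0$ between the poles. Finally, $\dv j$ is axisymmetric and orthogonal to every axisymmetric variation $\delta\tau$, so it vanishes. This proves (ii).

To complete (iii), let $\tau_0$ be a convex best matched reference of positive density, with data $(q,\bar H,\bar\omega)$. Let $E_0(\tau)$ denote (\ref{E}) with these data in place of the physical ones, so that $E_0(\tau_0)=0$. Then
\begin{multline}
8\pi(E-E_0)=\oint\int_H^{\bar H}\sqrt{1+|\nabla\tau|^2+(\Delta\tau/t)^2}\,dt\\
+\oint(\bar\omega-\omega)(\nabla\tau).\label{diff}
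\end{multline}
This is strictly convex in $\tau$ modulo constants, and it is stationary at $\tau_0$ by (\ref{crit}). We recover the comparison inequality of~\cite{CWY},
\begin{equation}
E(\tau)\ge E(\tau_0)+E_0(\tau),\label{comp}
\end{equation}
which is strict unless $\tau-\tau_0$ is constant. It is shown in Sec.~3 of~\cite{CWY} that $E_0(\tau)\ge0$ for all $\tau$ sufficiently near $\tau_0$, symmetric or not.

If the physical data are axisymmetric, a small rotation of $\tau_0$ has the same energy. By (\ref{comp}) it differs from $\tau_0$ by a constant, which is zero since the mean values agree. So $\tau_0$ is axisymmetric, and by Cohn-Vossen's theorem the reference has the form (\ref{axi}). We have seen that it bounds a flat spacelike region. Applying (i) to that region gives $E_0\ge0$ on \emph{all} axisymmetric references. By (\ref{comp}), $\tau_0$ is the strict minimizer among them, and there can be only one such. This proves (iii).

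We now show that some condition of this kind is needed. Consider the static vacuum metric of Weyl's class with a linear potential,
\begin{equation}
g=-e^{-2Z}dt^2+e^{2Z}\bigl[e^{-R^2}(dR^2+dZ^2)+R^2d\varphi^2\bigr].\label{weyl}
\end{equation}
It is smooth on the axis. The slice $t=0$ is scalar flat. Its Ricci tensor is $e^Z$ times the Hessian of $e^{-Z}$, which gives
\[
{\rm Ric}_{RR}=-1,\quad{\rm Ric}_{RZ}=-R,\quad{\rm Ric}_{ZZ}=2 .
\]
In particular no region of it has a parallel spinor.

We embed the unit sphere, $r=\sin s$, in this slice by $e^Z=F(s)$ and $R=r/F$. The embedding is isometric if $(r'-RF')^2+F'^2=e^{R^2}$. We solve this by
\begin{equation}
F'=\frac{Rr'+U}{1+R^2},\qquad U=\sqrt{(1+R^2)e^{R^2}-r'^2},\label{F}
\end{equation}
with $F(0)=\varepsilon>0$. Since $U^2\ge2R^2+r^2$, the ratio $F'/r$ is a positive smooth function of $F$ and $\cos s$, bounded for $F\ge\varepsilon$. So $F$ is a smooth monotone function of $\cos s$ on the whole sphere, and the surface is embedded and bounds a ball.

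From (\ref{F}), $FR'=(r'-RU)/(1+R^2)$. Define $R_*>0$ by $R_*^2e^{R_*^2}=1$; then $R_*^2<3/5$, since $e^{3/5}>5/3$. At $R=R_*$ we would have $RU>1$ and so $R'<0$. Hence $R<R_*$ everywhere.

In the orthonormal $(R,Z)$ frame the outward normal is $e_1=e^{-R^2/2}(F',-FR')$. The principal curvature along the parallels is $e_1(r)/r=U/r$, and
\[
r^2{\rm Ric}(e_1,e_1)=-R^2U^2+(2+R^2)r^2R'^2 .
\]
By the Gauss equation the product of the principal curvatures is $1+{\rm Ric}(e_1,e_1)$. Therefore
\begin{equation}
rHU=(1-R^2)U^2+r^2+(2+R^2)r^2R'^2 .\label{H}
\end{equation}
So $H>0$. Also $\omega=0$, and $\tau=0$ is best matched, with the Brown--York energy.

Now let $\varepsilon\to0$ with $\tilde s=s/\varepsilon$ fixed. On bounded intervals $F/\varepsilon$ converges to the solution of (\ref{F}) with $r=\tilde s$ and $r'=1$. For that solution
\[
\tilde s\,\frac{dR}{d\tilde s}=\frac{R(1-RU)}{1+R^2},
\]
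where $RU$ increases with $R$ and equals $1$ at $R_*$. So $R\to R_*$ as $\tilde s\to\infty$, and
\[
(1-R^2)U\to\frac{1-R_*^2}{R_*}>\frac2{\sqrt{15}}>\frac12 .
\]
By (\ref{H}) there is thus a constant $\beta>1/2$ such that $r(H-1)\ge\beta$ on an interval $[s_1,s_2]\subset(0,\pi/2)$, with $s_2/s_1\to\infty$ as $\varepsilon\to0$.

The second variation of (\ref{E1}) at $v=0$ is
\begin{equation}
I=\int_0^\pi\Bigl[\frac{Y'^2}{rH}-\frac{(H-1)Y^2}r\Bigr]ds .
\end{equation}
For $Y$ supported in $[s_1,s_2]$ we have $\beta I\le\int(Y'^2-\beta^2Y^2/s^2)\,ds$. Choose $\kappa$ with $0<\kappa^2<\beta^2-1/4$, and take $Y=\sqrt s\,\sin(\kappa\log s)$ between two consecutive zeros. Then $\int Y'^2ds=(\kappa^2+1/4)\int Y^2ds/s^2$, so $I<0$, and this persists after smoothing. The number of disjoint intervals on which this can be done tends to infinity as $\varepsilon\to0$.

For small $\varepsilon$, then, $E(0)$ is not a local minimum. Since $\tau=0$ is admissible and admissibility is an open condition~\cite{MT,CWY}, \emph{the Wang--Yau mass is strictly less than the Brown--York mass}. This answers the questions of~\cite{MT} in the negative. By (i) and (ii) there is a best matched $\tau$ with $0<E(\tau)<E(0)$, and $-\tau$ is another. These are not merely boosts of the round reference. For $\tau=a\cos s$ the integrand in (\ref{diff}) is non-increasing in $t$ and equals $\sqrt{1+a^2}$ at $t=\bar H=2$, so a boost has $E\ge\sqrt{1+a^2}\,E(0)$.

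Convex examples follow by bifurcation. Each small value of $u$ at a pole determines one regular solution of (\ref{ode}), depending differentiably on that value and on $\varepsilon$; this follows by contraction from the equations in $x$ above. The values $(u,v)$ at the equator trace two curves through the origin, one for each pole, both symmetric under a change of sign. Their tangents come from the linearized system
\[
(rv)'=rHu,\qquad u'=(1-H)v .
\]
Follow the polar angle of $(u,v)$ for each linear solution, starting from zero at its pole. With increasing $s$ the angle crosses multiples of $\pi$ only upward. So the solution from $s=\pi$ has a negative angle at the equator. By Sturm's theorem, the solution from $s=0$ has a zero of $v$ in every interval supporting a $Y$ with $I<0$. The difference $\Theta(\varepsilon)$ of the two angles at the equator therefore tends to infinity as $\varepsilon\to0$.

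Choose a compact interval of $\varepsilon$ across which $\Theta-J\pi$ changes sign, with $J\ge2$ an integer. At a small fixed distance from the origin, the angle between the two curves is continuous in $\varepsilon$ and uniformly close to $\Theta$. It thus equals $J\pi$ for some $\varepsilon$. There the two nonlinear solutions join, after a change of sign if $J$ is odd. The resulting $\tau$ is as small in $C^2$ as we wish, so the reference is convex. It is not a boost, because $v$ has an interior zero. This completes (iv).

Our purpose was to find out how far best matching determines the reference. The uniqueness expected in~\cite{CLNS} fails in general, even in static vacuum. For time-flat and for axisymmetric data it holds among convex references of positive density. For example, large Boyer--Lindquist spheres in Kerr have positive density at $\tau=0$~\cite{MTX,CWY}, so there is no second reference of this kind, symmetric or not. The existence and positivity results need no stationarity or smallness, and so apply to untrapped axisymmetric spheres of positive curvature around collapsing or radiating sources. All of the results carry over to the pseudotensor boundary terms which agree with (\ref{CNT}) under isometric matching~\cite{CLN}.

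We have not treated data which are neither time-flat nor axisymmetric. Nor have we shown that the minimizer in (ii) is convex, or that it minimizes among non-symmetric references. The bounds (\ref{norm}) and (\ref{reilly}) require no symmetry, and they may be useful for these remaining questions.

\begin{thebibliography}{99}
\bibitem{horizons} $\Sigma$ may also have inner boundaries which are future or past marginally trapped. On each of them one sets to zero the component $\psi_\pm$ that multiplies the other null expansion, so that it contributes nothing to (\ref{witten}).
\end{thebibliography}

\end{document}
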